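\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{conv}[Theorem]{Convention}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{\bf Small Cohen-Macaulay modules of least rank over biquadratic and radical extensions in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $S$ be an unramified regular local ring of mixed characteristic two and $R$ its integral closure in an arbitrary biquadratic extension of its quotient field. We determine when $R$ is Cohen-Macaulay and show that $R$ always has a small Cohen-Macaulay algebra of rank at most two. A birational small Cohen-Macaulay module need not exist. If one adjoins the square roots of $n$ square free, pairwise coprime elements that are squares modulo two, the optimal bound on the least rank of such a module is one for $n\le 2$ and two for $n=3$, and there is no bound for $n\ge 4$. For $p$-th roots in any mixed characteristic $p$, birational modules always exist if and only if $n\le 2$.
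\end{abstract}

\section{Introduction}

A small Cohen-Macaulay (CM) module over a local ring is a nonzero finitely generated module whose depth is the dimension of the ring. Hochster \cite{Ho} conjectured that complete local domains have such modules. Counterexamples in equal characteristic zero have recently been announced \cite{Ch,OA}. For simple extensions of regular rings one still expects these modules, and one can ask for their least rank. The best outcome is a \emph{birational} module, that is, one of rank one.

Let $S$ be an unramified regular local ring of mixed characteristic $p$ with quotient field $L$, and let $R$ be its integral closure in a finite extension $K$ of $L$. Roberts \cite{Ro} proved that $R$ is CM if $K/L$ is Abelian of degree prime to $p$, and Koh \cite{Ko} showed that the condition on the degree is needed. Katz \cite{Ka} found a birational small CM module when $K$ is generated by one $p$-th root.

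Sridhar treated two roots. Write $S^p$ and $S^{p\wedge p^2}$ for the sets of elements of $S$ that are $p$-th powers modulo $p$ and modulo $p^2$, respectively. Call $f_1,\dots,f_n\in S^p$ \emph{admissible} if they are square free and pairwise coprime (units are allowed), and $K=L(f_1^{1/p},\dots,f_n^{1/p})$ has degree $p^n$. For an admissible pair and $p=2$, Theorem 4.10 of \cite{S1} characterizes when $R$ is CM and provides a birational small CM module. The existence of such a module for radicands outside $S^2$ is left open there. For odd $p$, \cite{S2} provides a birational module when $(p,f_1,f_2)$ has grade three, and gives a partial CM criterion. Later, Katz and Sridhar \cite{KS} constructed small CM algebras for Abelian extensions of what they call tamely $p$-ramified type. In a first $p$-ramified case they obtained a module with a rank bound depending on $\dim S$.

We determine what becomes of \cite[Theorem 4.10]{S1} when its hypotheses are removed. First let $p=2$ and let $K/L$ be any biquadratic extension. Since $S$ is factorial, the three quadratic subfields are generated by the square roots of
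\[
f_1=g_2g_3,\qquad f_2=g_1g_3,\qquad f_3=g_1g_2,
\]
with $g_1,g_2,g_3$ square free and pairwise coprime. Let $\nu$ be the number of indices $i$ with $f_i\in S^{2\wedge4}$; it is $0$, $1$ or $3$. Using bars for images in $\bar S=S/2S$, put
\[
\fc=\begin{cases}
\bar S&\text{if $\nu=0$ and some $f_i\notin S^2$,}\\
(\bar g_i,\bar g_j)&\text{if $\nu=1$ and $g_ig_j\in S^{2\wedge 4}$, $i\neq j$,}\\
(\bar g_1,\bar g_2,\bar g_3)&\text{otherwise.}
\end{cases}
\]

\begin{TheoremA}
Let $S$ be an unramified regular local ring of mixed characteristic two and $K/L$ any biquadratic extension.
\begin{enumerate}
\item $R$ is Cohen-Macaulay if and only if $\fc$ is principal. As an $S$-module, $R$ has at most five generators and projective dimension at most one.
\item $R$ has a small CM algebra of rank at most two.
\item $R$ has a birational small CM module if $\nu=0$, or if all $f_i\in S^2$ and $(\bar g_1,\bar g_2,\bar g_3)$ is principal.
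\item The bound in (2) is optimal. Over power series rings over $\ZZ_2$ there are examples, one with $f_1,f_2$ coprime and one with all $f_i\in S^2$, in which every small CM module has even rank.
\item If $S$ is allowed to be ramified, the least rank of a small CM module over $R$ has no upper bound.
\end{enumerate}
\end{TheoremA}

Sridhar's theorem is the case $g_3=1$, $f_1,f_2\in S^2$ of (1) and (3). By (4), neither of these two hypotheses can simply be dropped from its birational conclusion.

Next we keep his hypotheses on the radicands and vary their number and the prime. Let $r_p(n)$ be the supremum, over all $S$ and all admissible $f_1,\dots,f_n$, of the least rank of a small CM module over $R$. The least rank is taken to be $\infty$ if there is no such module.

\begin{TheoremB}\leavevmode
\begin{enumerate}
\item For every prime $p$, $r_p(n)=1$ if and only if $n\le 2$.
\item $r_2(3)=2$, and $r_2(n)=\infty$ for $n\ge4$.
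\item For every prime $p$, $r_p(n)=\infty$ for $n\ge5$.
\end{enumerate}
\end{TheoremB}

Thus $r_2$ is completely determined. Part (1) removes the grade hypothesis from \cite{S2}, and Proposition \ref{two} completes the CM criterion of that paper. We do not determine $r_p(3)$ and $r_p(4)$ for odd $p$ beyond showing that they exceed one.

The birational modules are conductors of $R$ into free subrings, and the modules of rank two come from adjoining one further square root. For the lower bounds we show that a small CM module forces an action of a large inseparable field on one of its fibers. This argument is modeled on the relation between CM modules on quadrics and Clifford modules \cite{BEH}. Other rings without rank one small CM modules include the non-CM factorial rings of modular invariant theory \cite{Be} and certain Segre products \cite{Ma}.

Section 2 contains the computations in codimension one. Section 3 gives the CM criteria and Section 4 the constructions. Section 5 gives the lower bounds and completes the proofs of the two theorems.

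\section{Preliminaries}

\begin{conv}
Unless stated otherwise, $S,L,K,R$ are as above. Put $\bar S=S/pS$ and $V=S_{(p)}$, and let $\kappa$ be the residue field of $V$. For an $S$-module $M$, write $M_V=M\otimes_SV$. A nonzero finite $R$-module is a \emph{small CM module} exactly when it is $S$-free. A \emph{small CM algebra} is an $R$-algebra that is a small CM module. The ranks in Theorems A and B are ranks over $R$. In formulas involving three indices, $\{i,j,k\}=\{1,2,3\}$.
\end{conv}

\begin{rem}\label{glue}
We use the following facts freely.
\begin{enumerate}
\item A finite reflexive $S$-module $M$, such as $R$ or a free module, equals $M[1/p]\cap M_V$. Hence a free $S$-lattice $M$ in a $K$-vector space is an $R$-module as soon as $M[1/p]$ is an $R[1/p]$-module and $M_V$ is an $R_V$-module.
\item An element of $S$ that is a $p$-th power modulo $pV$, respectively $p^2V$, lies in $S^p$, respectively $S^{p\wedge p^2}$. Indeed, $\bar S$ is normal, and $h$ modulo $p$ determines $h^p$ modulo $p^2$.
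\end{enumerate}
\end{rem}

\begin{Lemma}\label{modif}
Let $F\subset M$ be $S$-lattices in $K$, with $F$ free of rank $m$ and $M$ reflexive. Suppose that $F[1/p]=M[1/p]$ and that $M_V/F_V$ has length one. Choose $v\in F$ with $M_V=F_V+Vp^{-1}v$, whose coordinates $c_1,\dots,c_m$ have greatest common divisor $1$ in $\bar S$.
\begin{enumerate}
\item $M=F+Sp^{-1}v\simeq S^{m+1}/S(p,c_1,\dots,c_m)$. In particular, $M$ is free if and only if some $c_i$ is a unit.
\item If $M=R$ and $F$ is a subring, then the conductor $(F:R)$ is a birational small CM module over $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $M=p^{-1}F\cap M_V$. So $M/F$ is the intersection of $p^{-1}F/F\simeq\bar S^{m}$ with the line $\kappa\bar v$. This intersection is $\bar S\bar v\simeq \bar S$, because $\bar S$ is factorial, and (1) follows. In (2), the conductor is a nonzero ideal of $R$. It is the kernel of the surjection $F\to\End_S(R/F)=\bar S$, and is therefore $S$-free.
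\end{proof}

\begin{conv}\label{orderB}
Let $f_i=h_i^p+pa_i$, $1\le i\le n$, be square free elements of $S$, at most one of which lies in $pS$. Let $\omega_i^p=f_i$, and assume that $K=L(\omega_1,\dots,\omega_n)$ has degree $p^n$. Note that $f_i\in S^{p\wedge p^2}$ if and only if $\bar a_i=0$, and in that case $\bar h_i\ne0$. With $x_i=\omega_i-h_i$ we have
\begin{equation}\label{xp}
x_i^p=pe_i,\qquad e_i=a_i-\sum_{l=1}^{p-1}\frac1p\binom pl h_i^{p-l}x_i^l\equiv a_i-h_i^{p-1}x_i \pmod{x_i^2}.
\end{equation}
Let $B$ be the ring spanned over $S$ by the elements $p^{-l}x^{\mathbf m}$, where $l\ge 0$ and $x^{\mathbf m}$ is a monomial in the $x_i$ of degree $|\mathbf m|\ge pl$. By \eqref{xp} and induction on $l$, the ring $B$ is $S$-free with basis
\[
p^{-\lfloor|\mathbf m|/p\rfloor}x^{\mathbf m},\qquad 0\le m_i<p.
\]
Thus $B\subseteq R$. If $\bar a_1\neq0$, then $W=V[x_1]$ is a DVR with uniformizer $x_1$, the element $e_1$ is a unit of $W$, and
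\[
B_V=W[x_2/x_1,\dots,x_n/x_1].
\]
If the $f_i$ are admissible, then $B[1/p]=R[1/p]$. Indeed, at a height one prime not containing $p$, the ring $S[\omega_1,\dots,\omega_n]$ is an \'etale extension followed by at most one Eisenstein extension.
\end{conv}

For $n=2$, the ring $B$ and the first assertion of the next lemma appear in \cite{S1,S2}. The additional point is that in the remaining cases the singularity of $B_V$ is a node.

\begin{Lemma}\label{node}
In \ref{orderB}, let $n=2$ and $\bar a_1\ne0$. Call the pair \emph{degenerate} if either
\begin{enumerate}
\item[(a)] $\bar a_2=0$, or
\item[(b)] $f_1,f_2\notin pS$ and $f_1^kf_2\in S^{p\wedge p^2}$ for some $1\le k<p$.
\end{enumerate}
If the pair is not degenerate, then $R_V=B_V$. If it is degenerate, then $R_V/B_V$ has length one and is generated by $p^{-1}(x_2-\tau x_1)^{p-1}$. Here $\tau\in V$ is any lift of $0$ in case (a), and of $-k\bar h_2/\bar h_1$ in case (b).
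\end{Lemma}

\begin{proof}
For $f_1,f_2\notin pS$, the condition $f_1^kf_2\in S^{p\wedge p^2}$ says that $\bar a_2/\bar a_1=(-k\bar h_2/\bar h_1)^p$.

Put $t=x_2/x_1$. The relation $t^p=e_2/e_1$ is a monic equation for $t$ over $W$, which reduces to $t^p=\bar a_2/\bar a_1$ modulo $x_1$. If $\bar a_2/\bar a_1\notin\kappa^p$, then $B_V=W[t]$ is a DVR. Otherwise choose $\tau\in V$ with $\bar\tau^p=\bar a_2/\bar a_1$, and put $y=t-\tau$. Then $B_V$ is local with maximal ideal $\fn=(x_1,y)$ and residue field $\kappa$. Since $p\in x_1^2W$, equation \eqref{xp} gives
\[
y^p\equiv a_1^{-1}x_1(\epsilon-h_2^{p-1}y)\pmod{x_1^2B_V},\qquad \epsilon=\tau^ph_1^{p-1}-\tau h_2^{p-1}.
\]
If $\bar\epsilon\neq0$, then $\fn=(y)$ and $B_V$ is a DVR. As $\bar h_1,\bar h_2$ are not both zero, $\bar\epsilon=0$ means that $\bar\tau=0$, or that $\bar h_1\bar h_2\ne0$ and $\bar\tau\bar h_1/\bar h_2\in\FF_p^\times$. These are exactly the degenerate cases.

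In both of them $\bar h_2\ne0$, so $y^p=-x_1(uy+x_1w)$ with $u\in V^\times$ and $w\in B_V$. The element $z=y^{p-1}/x_1$ is not in $B_V$, since $1,y,\dots,y^{p-1}$ is a $W$-basis of $B_V$. It satisfies
\[
x_1z=y^{p-1},\qquad y(z+u)=-x_1w,\qquad z(z+u)=-y^{p-2}w.
\]
Hence $B'=B_V+Vz$ is a ring and $\fn$ is an ideal of $B'$. The last equation is separable modulo $\fn$, so $\fn$ is the Jacobson radical of $B'$. At each maximal ideal of $B'$, one of $z$ and $z+u$ is a unit, and $\fn$ is then generated by $y$ or by $x_1$. So $B'$ is regular and equals $R_V$. Finally, $p^{-1}(x_2-\tau x_1)^{p-1}=e_1z$.
\end{proof}

\section{Conditions for $R$ to be Cohen-Macaulay}

We begin with admissible pairs, for any prime $p$. For $p=2$ the criterion below is that of \cite{S1}. For odd $p$, the necessity of (1) and (2), and the case $k=1$, are in \cite{S2}.

\begin{Proposition}\label{two}
Let $f_1,f_2$ be admissible. Then $R$ fails to be CM if and only if all of the following hold:
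\begin{enumerate}
\item neither $f_1$ nor $f_2$ lies in $pS\cup S^{p\wedge p^2}$;
\item $f_1^kf_2\in S^{p\wedge p^2}$ for some $1\le k<p$;
\item the ideal $(\bar f_1,\bar f_2)$ of $\bar S$ is not principal.
\end{enumerate}
In that case $R_V/B_V$ has length one.
\end{Proposition}

\begin{proof}
Suppose first that $\bar a_1=\bar a_2=0$. Let $S'=S[\lambda]$ with $\lambda^{p-1}=p$, and put $y_i=x_i/\lambda\in K\otimes_SS'$. By \eqref{xp}, $y_i$ satisfies a monic equation over $S'$ of the form $y_i^p+h_i^{p-1}y_i\equiv\text{constant}$ modulo $\lambda$. Thus $\Gamma=S'[y_1,y_2]$ is $S$-free, and $\Gamma_V$ is \'etale over the DVR $V[\lambda]$. So $\Gamma_V$ contains $R_V$, and $R=\Gamma\cap K$. This is the degree zero part of $\Gamma$ for the $\ZZ/(p-1)$-grading with $\deg\lambda=1$ and $K$ in degree zero. Hence $R$ is $S$-free.

Now assume $\bar a_1\ne0$; the three conditions are symmetric in $f_1,f_2$. If the pair is not degenerate, then $R=B$. If it is degenerate, write $\bar\tau=\bar c_2/\bar c_1$ in lowest terms. Lemma \ref{modif} applies with $F=B$ and $v=(c_1x_2-c_2x_1)^{p-1}$. It shows that $R$ is free exactly when $c_1$ or $c_2$ is a unit. In case (a) of Lemma \ref{node}, $c_1$ is a unit. In case (b), one of $c_1,c_2$ is a unit exactly when one of $\bar h_1,\bar h_2$ divides the other, that is, when $(\bar f_1,\bar f_2)$ is principal.
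\end{proof}

\begin{conv}\label{biq}
For the rest of this section, $p=2$ and $K/L$ is an arbitrary biquadratic extension, with $f_i,g_i,\nu,\fc$ as in the introduction. Choose square roots $\omega_i$ of $f_i$ with $\omega_i\omega_j=g_k\omega_k$, and let
\[
A=S\oplus S\omega_1\oplus S\omega_2\oplus S\omega_3.
\]
At each height one prime of $S$, two of the $g_i$ are units, so $A[1/2]=R[1/2]$ as in \ref{orderB}. A square free element of $S^{2\wedge4}$ is a unit of $V$. Since $f_k=f_if_j/g_k^2$, it follows that $\nu\ne2$.
\end{conv}

\begin{Lemma}\label{normal}
Let $I\subseteq\{1,2,3\}$ have at least two elements. If $g_ig_j\in S^2$ for all distinct $i,j\in I$, there are $q,c_i\in S$ with $\bar q\neq 0$, $\gcd_{i\in I}(\bar c_i)=1$ and
\[
g_i\equiv qc_i^2\pmod{2S}\qquad(i\in I).
\]
If all these products lie in $S^{2\wedge4}$, we can arrange that $g_i=qc_i^2+4u_i$ with $u_i\in S$.
\end{Lemma}

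\begin{proof}
At most one $\bar g_i$ is zero, and the nonzero ones agree modulo squares in $\kappa$. Unique factorization gives the first claim, with $\bar q$ a suitable greatest common divisor of the $\bar g_i$.

In the second case, the elements $g_i/c_i^2$ are units of $V$ that are congruent modulo $2$ and whose ratios are squares modulo $4$. So they are congruent modulo $4$. Their common class lies in $V/4V$, the total quotient ring of the CM ring $S/4S$. It is multiplied into $S/4S$ by the ideal generated by the $c_i^2$, which has height at least two or is the unit ideal. Hence this class lies in $S/4S$, and we take $q$ to be a lift of it.
\end{proof}

When $g_i,g_j$ are written as in the second part of the lemma, put
\[
\theta_k=\tfrac12(\omega_k-qc_ic_j).
\]
Then $\theta_k^2+qc_ic_j\theta_k=q(u_ic_j^2+u_jc_i^2)+4u_iu_j$. The discriminant is $f_k$, so $V[\theta_k]$ is \'etale over $V$.

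\begin{Proposition}\label{structure}
If $\nu=0$ and some $f_i\notin S^2$, then $R=A$. In the other cases, after renumbering so that $f_3\in S^{2\wedge4}$ if $\nu=1$, we have $R=F+S\cdot\frac12v$, where $F$ and $v$ are as follows and $q,c_i$ come from Lemma \ref{normal}.
\[
\begin{array}{c|c|c|c}
&I&\text{basis of }F&v\\ \hline
\nu=0&\{1,2,3\}&1,\omega_1,\omega_2,\omega_3&qc_1c_2c_3+c_1\omega_1+c_2\omega_2+c_3\omega_3\\
\nu=1&\{1,2\}&1,\omega_1,\omega_2,\theta_3&c_2\omega_2-c_1\omega_1\\
\nu=3&\{1,2,3\}&1,\theta_1,\theta_2,\theta_3&c_3\theta_3-c_1\theta_1-c_2\theta_2
\end{array}
\]
The module $R$ has projective dimension at most one over $S$, and is free if and only if $\fc$ is principal.
\end{Proposition}

\begin{proof}
Let $W$ be a DVR with uniformizer $2$, and let $f\in W$ be a non-square modulo $4$. Then $W[\sqrt f]$ is a DVR. Indeed, either $f$ is a non-square modulo $2$, or $f=h^2+2a$ with $a$ a unit and $\sqrt f-h$ satisfies an Eisenstein equation.

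Suppose that $\nu=0$ and $f_1\notin S^2$. Then $W=V[\omega_1]$ is a DVR with uniformizer $2$, and $A_V=W[\omega_2]$. If $f_2\equiv(\alpha+\beta\omega_1)^2$ modulo $4W$ with $\alpha,\beta\in V$, then $\alpha\beta\in2V$. So $f_2\equiv\alpha^2$ or $f_2\equiv\beta^2f_1$ modulo $4V$, and $f_2$ or $f_3$ lies in $S^{2\wedge4}$. This is excluded. Hence $A_V$ is a DVR and $R=A$.

In the three remaining cases we show that $R_V=F_V+V\cdot\frac12v$.

\emph{The case $\nu=0$, with all $f_i\in S^2$.} We may assume $g_3\notin2S$, so that $qc_3\in V^\times$. Apply \ref{orderB} to $f_1,f_2$, with $h_1=qc_2c_3$ and $h_2=qc_1c_3$. We have
\[
x_1x_2=g_3\omega_3-h_2\omega_1-h_1\omega_2+h_1h_2\equiv qc_3v\pmod{2A}.
\]
Therefore
\begin{equation}\label{BV}
B_V=A_V+V\cdot\tfrac12x_1x_2=A_V+V\cdot\tfrac12v.
\end{equation}
The pair is not degenerate, since $\nu=0$. So $R_V=B_V$ by Lemma \ref{node}.

\emph{The case $\nu=1$.} The ring $V[\omega_1]$ is a DVR, and $V[\omega_1,\theta_3]$ is \'etale over it. So $R_V$ has basis $1,\omega_1,\theta_3,\theta_3\omega_1$. The claim follows from
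\[
\theta_3\omega_1=qc_2\cdot\tfrac12v+2u_2\omega_2.
\]

\emph{The case $\nu=3$.} The ring $V[\theta_1,\theta_2]$ is \'etale over $V$, so it equals $R_V$. The claim follows from
\[
\theta_1\theta_2=qc_3\cdot\tfrac12v+u_3\omega_3.
\]

Now Lemma \ref{modif} gives $R=F+S\cdot\frac12v$ and the bound on the projective dimension. It also shows that $R$ is free exactly when some $c_i$ with $i\in I$ is a unit. Since $\fc=\bar q\,(\bar c_i^{\,2}: i\in I)$, this says that $\fc$ is principal.
\end{proof}

\section{Existence of small CM modules of rank one and two}

\begin{Proposition}\label{birat}
$R$ has a birational small CM module in each of the following cases:
\begin{enumerate}
\item $p$ is arbitrary and $K$ is defined by an admissible pair;
\item $p=2$, $K/L$ is biquadratic, and $\nu=0$;
\item $p=2$, $K/L$ is biquadratic, all $f_i\in S^2$, and $(\bar g_1,\bar g_2,\bar g_3)$ is principal.
\end{enumerate}
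\end{Proposition}

\begin{proof}
We may assume that $R$ is not CM. We apply Lemma \ref{modif}(2) to a suitable subring $F$. In (1) take $F=B$, using Proposition \ref{two}. In (2) take $F=A$, using Proposition \ref{structure}.

In (3) we may assume $\nu=1$. Number the $g_i$ so that $g_3\notin2S$, and apply the first part of Lemma \ref{normal} with $I=\{1,2,3\}$. The computation \eqref{BV} is still valid. By hypothesis some $c_i$ is a unit, so the subring $F=A[1/2]\cap B_V$ is $S$-free by Lemma \ref{modif}(1). By Lemma \ref{node}, $R_V/F_V$ has length one.
\end{proof}

\begin{Proposition}\label{ranktwo}
If $p=2$ and $K/L$ is biquadratic, then $R$ has a small CM algebra of rank at most two.
\end{Proposition}

\begin{proof}
We may assume that we are in one of the three cases of the table in Proposition \ref{structure}. Let $\Omega$ be the commutative $L$-algebra of dimension $16$ with generators $s,\gamma_1,\gamma_2,\gamma_3$ and relations $s^2=q$, $\gamma_i^2=g_i$. Grade it by $\ZZ/2$, with all four generators odd. The rule $\omega_k\mapsto\gamma_i\gamma_j$ embeds $K$ in the even part of $\Omega$. We construct a graded subring $\Gamma\subset\Omega$, free of rank $16$ over $S$, such that $A\subseteq\Gamma$ and $R_V\subseteq\Gamma_V$.

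Suppose $\nu\geq1$. For $i\in I$ put $t_i=\frac12(\gamma_i-c_is)$, so that $t_i^2+c_ist_i=u_i$. Let $\Gamma$ be generated over $S$ by $s$, the $t_i$ with $i\in I$, and, if $\nu=1$, by $\gamma_3$. It is free of rank $16$ and contains $A$. For distinct $i,j\in I$ it contains
\[
\theta_k=s(c_it_j+c_jt_i)+2t_it_j.
\]
These elements generate $R_V$ as an algebra over $A_V$.

Suppose $\nu=0$. Put $y_i=\gamma_i-c_is$, so that $y_i^2\in2S[s,y_i]$. As in \ref{orderB}, the elements
\[
1,\qquad y_i,\qquad \tfrac12y_iy_j,\qquad\tfrac12y_1y_2y_3
\]
form an $S[s]$-basis of a ring $\Gamma$. The elements $x_1=\gamma_2\gamma_3-c_2c_3s^2$ and $x_2=\gamma_1\gamma_3-c_1c_3s^2$ lie in the ideal $(y_1,y_2,y_3)$ of $S[s,y_1,y_2,y_3]$. So $\frac12x_1x_2\in\Gamma$, and $R_V\subseteq\Gamma_V$ by \eqref{BV}.

In both cases $R\subseteq\Gamma$ by Remark \ref{glue}. The even part of $\Gamma$ is then an $R$-algebra that is free of rank $8$ over $S$.
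\end{proof}

For three square roots, the module will be a lattice whose localization at $2$ is a Jacobson radical.

\begin{Proposition}\label{three}
If $p=2$ and $f_1,f_2,f_3$ are admissible, then $R$ has a small CM module of rank at most two.
\end{Proposition}

\begin{proof}
Use the notation of \ref{orderB}, so that $x_i^2=2(a_i-h_ix_i)$. In an algebraic closure of $\kappa$, put
\[
\xi_{ij}=\sqrt{\bar a_i\bar a_j},\qquad \Delta=\sum\bar a_k\bar h_i\bar h_j\xi_{ij},\qquad\eta=\sqrt\Delta,\qquad\kappa'=\kappa(\xi_{12},\xi_{13},\xi_{23},\eta).
\]
Here and below, unmarked sums run over the three pairs $\{i,j\}$.

\smallskip
\emph{Step 1: either $R=B$ or $[\kappa':\kappa]\le2$.} This is clear if all $\xi_{ij}\in\kappa$, so suppose $\xi=\xi_{12}\notin\kappa$. Then $W'=V[x_1,x_2/x_1]$ is a DVR with uniformizer $x_1$ and residue field $\kappa(\xi)$, and $B_V=W'[x_3/x_1]$. If $\bar a_3/\bar a_1$ is not a square in $\kappa(\xi)$, then $B_V$ is a DVR.

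Otherwise $a_3\equiv\alpha^2a_1+\beta^2a_2$ modulo $2$ for some $\alpha,\beta\in V$. Then $B_V$ is local with maximal ideal $(x_1,y)$, where $y=(x_3-\alpha x_1-\beta x_2)/x_1$. Since $x_ix_j\in2B$,
\[
(x_1y)^2\equiv2(h_3x_3+\alpha^2h_1x_1+\beta^2h_2x_2)\pmod{4B_V}.
\]
Dividing by $x_1^2=2e_1$ gives
\[
e_1y^2\equiv x_1\Big(h_3y+\alpha(h_3+\alpha h_1)+\beta(h_3+\beta h_2)\frac{x_2}{x_1}\Big)\pmod{x_1^2B_V}.
\]
So $B_V$ is a DVR with uniformizer $y$, unless $\bar\alpha\bar h_3=\bar\alpha^2\bar h_1$ and $\bar\beta\bar h_3=\bar\beta^2\bar h_2$. In that remaining case, substitute $\xi_{13}=\bar\alpha\bar a_1+\bar\beta\xi$ and $\xi_{23}=\bar\alpha\xi+\bar\beta\bar a_2$ in $\Delta$. The result is $\Delta=\xi^2(\bar\alpha\bar h_1+\bar\beta\bar h_2)^2$, so $\kappa'=\kappa(\xi)$.

\smallskip
\emph{Step 2: the lattice.} Assume from now on that $[\kappa':\kappa]\le2$. If $\kappa'=\kappa$, put $S'=S$. Otherwise let $C\subset\kappa'$ be the reflexive hull of the finite $\bar S$-algebra $\bar S[\xi_{12},\xi_{13},\xi_{23},\eta]$. It is a ring with $\bar S\subset C\subset\bar S^{1/2}$. The Frobenius map of the regular ring $\bar S$ is faithfully flat, so the finite map $\bar S\to C$ is pure and splits. Thus $C/\bar S$ is reflexive of rank one, and hence free. So $C=\bar S[\sqrt{\bar d}\,]$ for some $d\in S$, and we put $S'=S[\sqrt d\,]$.

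In either case $V'=S'_V$ is a DVR with uniformizer $2$ and residue field $\kappa'$. The $\xi_{ij}$ and $\eta$ lift to $S'$, and we use the same letters for the lifts. Let $M\subset K'=K\otimes_SS'$ be the free $S'$-module on the eight elements
\[
2,\qquad x_i,\qquad z_{ij}=\tfrac12x_ix_j-\xi_{ij},\qquad z=\tfrac14\Big(x_1x_2x_3-2\sum\xi_{ij}x_k\Big)-\eta.
\]
Then $M[1/2]=R[1/2]\otimes_SS'$. Let $J$ be the Jacobson radical of the integral closure of $V'$ in $K'$. By Remark \ref{glue}, it suffices to show that $M_V=J$.

\smallskip
\emph{Step 3: $M_V\subseteq J$.} Let $\val$ be a valuation on an algebraic closure of a field factor of $K'$, extending that of $V'$, with $\val(2)=1$. We must show that the eight elements have positive value. Clearly $\val(x_i)\ge\frac12$.

Since $\xi_{ij}\in V'$, there are $q,b_i\in V'$ with $a_i\equiv qb_i^2$ and $\xi_{ij}\equiv qb_ib_j$ modulo $2$. Replacing $\xi_{ij}$ by $qb_ib_j$ changes $z_{ij}$ and $z$ by elements of positive value, so we may assume $\xi_{ij}=qb_ib_j$. Put $s_i=b_i\sqrt{2q}$ and $y_i=x_i-s_i$. Then $s_is_j=2\xi_{ij}$ and $\val(y_i^2+2h_ix_i)\ge2$, so $\val(y_i)\ge\frac34$. Hence $z_{ij}=\frac12(s_iy_j+s_jy_i+y_iy_j)$ has positive value. Next,
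\[
4(z+\eta)=-2s_1s_2s_3+\sum s_ky_iy_j+y_1y_2y_3.
\]
The first and last terms have value greater than $2$, and each middle term has value at least $2$. So $z+\eta$ has nonnegative value, and its square has the same residue as $\frac1{16}\sum s_k^2y_i^2y_j^2$. This is the residue of $\sum a_kh_ih_j\cdot\frac12x_ix_j$, namely $\Delta$. Thus $\val(z)>0$.

\smallskip
\emph{Step 4: $J\subseteq M_V$.} Renumber so that $f_1,f_2\notin2S$, and put $K_3=L(\omega_3)\otimes_SS'$. Then $J\cap K_3=2V'+x_3V'$. Indeed, either $x_3$ satisfies an Eisenstein equation, or $V'[x_3/2]$ is \'etale over $V'$.

For $i=1,2$, let $\sigma_i$ be the $K_3$-automorphism of $K'$ that changes the sign of $\omega_i$ only. It preserves $J$, and $(\sigma_i-1)x_i=-2\omega_i$, where $\omega_i$ is a unit. Write an element of $J$ as
\[
\sum_{H\subseteq\{1,2\}}u_H\prod_{i\in H}x_i,\qquad u_H\in K_3,
\]
and let $H$ be maximal with $u_H\neq0$. Applying $\prod_{i\in H}(\sigma_i-1)$ shows that $u_H\in2^{-|H|}(2V'+x_3V')$. We can therefore remove the terms one at a time, subtracting $V'$-combinations first of $z,z_{12}$, then of $z_{13},x_1$ and $z_{23},x_2$, and finally of $x_3,2$.
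\end{proof}

\section{Non-existence of small CM modules of low rank}

In the first lemma, elements of a field $k$ of characteristic $p$ are called \emph{$p$-independent} if the $p$-th roots of any $N$ of them generate an extension of degree $p^N$. The variables are $p$-independent in the quotient field of a power series ring over $\FF_p$.

\begin{Lemma}\label{obstruct}
Let $(Q,\fq,k)$ be a regular local ring with $\operatorname{char}k=p$, and let $N\ge2$. Let $(b_{ij})$ be a $2\times N$ matrix of forms of degree $\beta$, with integer coefficients, in a regular system of parameters of $Q$. Assume that its $2\times2$ minors, as polynomials modulo $p$, are linearly independent over $\FF_p$. Let $q_1,\dots,q_N\in Q$ have $p$-independent residues.

Put $E=\End_Q(Q^m)$. Suppose that $w_1,w_2\in E$ commute and that, for some $\Sigma_j\in E$,
\[
w_i=\sum_jb_{ij}\Sigma_j,\qquad w_i^p\equiv\sum_jq_jb_{ij}^p\pmod{\fq^{p\beta+1}E}\qquad(i=1,2).
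\]
Then $p^N$ divides $m$.
\end{Lemma}

\begin{proof}
Pass to the associated graded ring of $Q$, a polynomial ring over $k$, and write $\Sigma_j,q_j$ also for the residues. The part of degree $2\beta$ of the equation $[w_1,w_2]=0$ is
\[
\sum_{j<l}(b_{1j}b_{2l}-b_{1l}b_{2j})[\Sigma_j,\Sigma_l]=0.
\]
The minors remain linearly independent over $k$, so the $\Sigma_j$ commute on $k^m$. The congruences now give
\[
\sum_jb_{ij}^p(\Sigma_j^p-q_j)=0\qquad(i=1,2).
\]
The columns of $(b_{ij})$ are linearly independent over $\FF_p$, because the minors are. So the columns of $(b_{ij}^p)$ are independent over $\FF_p$, and hence over $k$. Thus $\Sigma_j^p=q_j$, and $k^m$ is a vector space over the field $k(q_1^{1/p},\dots,q_N^{1/p})$.
\end{proof}

\begin{rem}\label{koszul}
(1) Let $p=2$, let $c_1,c_2,c_3$ be a regular system of parameters of $Q$, and let $q_0,q_1,q_2\in Q$ have $2$-independent residues. Suppose that $w_1,w_2\in E$ commute and that $c_2w_1-c_1w_2\in c_3E$. Then $w_i=c_i\Sigma_0+c_3\Sigma_i$ for suitable $\Sigma_j\in E$; in particular $w_i\in\fq E$. The minors of this $2\times3$ matrix of coefficients are $-c_2c_3$, $c_1c_3$ and $c_3^2$. So if
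\[
w_i^2\equiv q_0c_i^2+q_ic_3^2\pmod{\fq^3E}\qquad(i=1,2),
\]
then $8$ divides $m$.

(2) The examples below use non-units of the form $\phi_i+p^2U_i$. Here the $U_i$ are distinct variables, and $\phi_i\notin pS$ does not involve any of them. Such elements are square free and pairwise coprime. Indeed, a repeated or common prime factor would divide the derivative $p^2$ or the Jacobian determinant $p^4$. Each element has a prime factor not dividing $p$, at which its $p$-th root is Eisenstein and the other roots are \'etale. So the extensions have the expected degrees.
\end{rem}

\begin{Proposition}\label{even}
In each of the following cases, every small CM module over $R$ has even rank.
\begin{enumerate}
\item $S=\ZZ_2[[C_1,C_2,Y,U_1,U_2]]$, and $K$ is biquadratic with $g_i=YC_i^2+4U_i$ for $i=1,2$ and $g_3=1$.
\item $S=\ZZ_2[[C_1,C_2,C_3,U_1,U_2,U_3]]$, and $K$ is biquadratic with $g_i=C_i^2+4U_i$ for $i=1,2,3$.
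\item $S=\ZZ_2[[C_1,C_2,Y,U_1,U_2]]$, and $K$ is defined by the admissible triple $f_i=(1+2Y)C_i^2+4U_i$ for $i=1,2$ and $f_3=2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $M$ be a small CM module. In each case we apply Remark \ref{koszul}(1) to the free $Q$-module obtained from $M$, which has rank $m=4\rank_RM$.

(1) Here $\nu=1$. Take $Q=S_{(C_1,C_2,2)}$, $w_1=\omega_2$ and $w_2=\omega_1$. Then $C_2w_1-C_1w_2\in2R$ by Proposition \ref{structure}, and $w_i^2=YC_i^2+U_i\cdot2^2$.

(2) Here $\nu=3$. Take $Q=\bar S_{(C_1,C_2,C_3)}$, and let $w_1=\theta_2$ and $w_2=\theta_1$ act on the localization of $M/2M$. Proposition \ref{structure} gives $C_2w_1-C_1w_2=C_3\theta_3$ on this module. Moreover
\[
w_i^2=U_3C_i^2+U_iC_3^2+C_iC_3w_i,
\]
and the last term lies in $\fq^3E$.

(3) Put $\pi=\sqrt2$. The module $M$ is free over the regular local ring $S[\pi]$. Take $Q=S[\pi]_{(C_1,C_2,\pi)}$ and $w_i=(\omega_i-C_i)/\pi$, so that
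\[
w_i^2=YC_i^2+U_i\pi^2-\pi C_iw_i.
\]
For $\ell=C_2w_1-C_1w_2$ this gives $\ell^2+\pi C_1C_2\ell\in2R$. So $\ell/\pi$ is integral, and $\ell\in\pi R$. The term $\pi C_iw_i$ then lies in $\fq^3E$.
\end{proof}

For odd $p$, the element $\ell$ of the last example need not be divisible by $\pi$. A weaker divisibility is enough to exclude rank one.

\begin{Proposition}\label{nobirat}
For every prime $p$ and every $n\ge3$, there are admissible $f_1,\dots,f_n$ for which $R$ has no birational small CM module.
\end{Proposition}

\begin{proof}
Let $S$ be the localization of $\ZZ[C_1,C_2,Y,Z,U_1,U_2,T_4,\dots,T_n]$ at the ideal generated by $p$ and the variables. Take
\[
f_i=(Z^p+pY)C_i^p+p^2U_i\quad(i=1,2),\qquad f_3=p,\qquad f_j=1+pT_j\quad(j\ge4).
\]
Let $\pi=\omega_3$, and put $w_i=x_i/\pi$ for $i\ne3$, where $h_i=ZC_i$ for $i=1,2$ and $h_j=1$ for $j\ge4$. By \eqref{xp}, $T_j$ is a monic polynomial of degree $p$ in $w_j$ over $\ZZ[\pi]$, congruent to $w_j^p$ modulo $\pi$. So $S'=S[\pi,w_4,\dots,w_n]$ is a regular local ring of rank $p^{n-2}$ over $S$. It is a localization of the polynomial ring over $\ZZ[\pi]$ in which the $w_j$ replace the $T_j$. With Remark \ref{koszul}(2), this shows that the family is admissible.

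Put $\ell=C_2w_1-C_1w_2$. Equation \eqref{xp} gives
\[
\ell^p\equiv-\pi(ZC_1C_2)^{p-1}\ell\pmod{\pi^2R}.
\]
Comparing values at the height one primes containing $\pi$, we get $\ell^{p-1}\in\pi R$.

Suppose that $M$ is a birational small CM module. It is free of rank $p^2$ over $S'$. Put $S_0=S'/ZS'$ and $M_0=M/ZM$. Then $M_0$ is a module over
\[
A_0=S_0[w_1,w_2],\qquad w_i^p=YC_i^p+pU_i.
\]
Eliminating $U_1,U_2$ shows that $A_0[1/p]$ is a localization of a polynomial ring over $\mathbb Q(\pi)$. So $A_0$ is a domain, and $M_0$ is a fractional ideal of $A_0$ that is stable under multiplication by $\ell^{p-1}/\pi$.

Let $R_0$ be the normalization of $A_0$, and put $V_0=(S_0)_{(\pi)}$ and $\rho=\ell/\pi$. Expanding $(\pi\rho+C_1w_2)^p=(C_2w_1)^p$ gives a monic equation for $\rho$ over $S_0[w_2]$. Modulo $\pi$ it reads $\rho^p=C_2^pU_1-C_1^pU_2$. Hence $V_0[w_2,\rho]$ is a DVR with uniformizer $\pi$ and $V_0$-basis $w_2^i\rho^j$, $0\le i,j<p$. It equals $R_0\otimes V_0$, so $\pi$ is a prime element of $R_0$. As $R_0[1/\pi]=A_0[1/p]$ is factorial, Nagata's criterion shows that $R_0$ is factorial.

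We may therefore scale $M_0$ so that the divisorial hull of $R_0M_0$ is $R_0$. Then $M_0\subseteq R_0$, $M_0[1/p]=R_0[1/p]$, and $M_0$ contains a unit of $V_0[w_2,\rho]$. Since $M_0$ is stable under $w_2$, $\pi\rho$ and $\pi^{p-2}\rho^{p-1}$, it follows that
\[
\pi^{p-2}R_0\subseteq M_0\subseteq R_0.
\]
Put $\mu=\pi^{p-2}\rho^{p-1}\in M_0$ and $\fa=(C_1,C_2)^{p-1}S_0$. Then $\pi^{p-1}\mu=\pi^{p-2}\ell^{p-1}\in\fa M_0$. As $M_0$ is $S_0$-free, $\pi$ is a nonzerodivisor on $M_0/\fa M_0$. So $\mu\in\fa R_0$. We show that this is impossible.

Let $D$ be the $S_0$-span of the monomials of degree $p-1$ in $w_1,w_2,\rho$. The part of degree $p-1$ of
\[
S_0[W_1,W_2,P]/(\pi P-C_2W_1+C_1W_2)
\]
has projective dimension at most one. It is locally free of rank $p$ outside the codimension three locus of $\fq=(C_1,C_2,\pi)$. So it is reflexive, and it maps isomorphically onto $D$.

Grade the quotient field of $A_0$ by $\ZZ/p$, with $w_1,w_2$ of degree one and $S_0$ of degree zero. Projection onto degree $p-1$ maps $A_0[1/p]$ into $D[1/p]$, and maps $V_0[w_2,\rho]$ into $D\otimes V_0$. Hence it maps $R_0$ into $D$, and $\mu\in\fa D$. So there is a polynomial $G$ such that
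\[
\pi^{p-2}P^{p-1}-G\cdot(\pi P-C_2W_1+C_1W_2)
\]
has all its coefficients in $\fq^{p-1}$. Take $\fq$-adic initial forms. The trinomial then divides the monomial $\pi^{p-2}P^{p-1}$ in the polynomial ring $(S_0/\fq)[C_1,C_2,\pi,W_1,W_2,P]$, a contradiction.
\end{proof}

To obtain unbounded ranks we replace the Koszul syzygies of Remark \ref{koszul}(1) by the sections of a Schwarzenberger bundle on the projective plane \cite{Sc}.

\begin{Lemma}\label{bundle}
For every $N\ge3$ there are nonzero forms $c_1,c_2,c_3$ of degree $N-2$ in $\Lambda=\FF_p[X_0,X_1,X_2]$ with the following property. Their syzygies are generated by the columns of a $3\times N$ matrix $(b_{ij})$ of forms of degree $N-2$, and the $2\times2$ minors of its first two rows are linearly independent over $\FF_p$.
\end{Lemma}

\begin{proof}
Let $G$ be the $\Lambda$-module with generators $b_1,\dots,b_N$ and relations
\[
X_0b_j+X_1b_{j+1}+X_2b_{j+2}=0\qquad(1\le j\le N-2).
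\]
The matrix of relations has full rank away from the origin. So $G$ has projective dimension one and is locally free of rank two there; hence it is reflexive. The signed complementary maximal minors of this matrix define an alternating form on $G$, with
\[
\langle b_j,b_l\rangle=\pm X_0^{j-1}H_{l-j-1}X_2^{N-l}\qquad(j<l).
\]
Here $H_t$ is a tridiagonal determinant, monic of degree $t$ in $X_1$. These forms have distinct leading terms with respect to $X_1$, so they are linearly independent.

Put $(\epsilon_1,\epsilon_2,\epsilon_3)=(b_1,b_2,b_N)$ and $b_{ij}=\langle\epsilon_i,b_j\rangle$. Put $c_i=\langle\epsilon_j,\epsilon_k\rangle$ for each cyclic permutation $(i,j,k)$ of $(1,2,3)$. Since $G$ is torsion free of rank two, $\sum c_i\epsilon_i=0$. So $b\mapsto(\langle\epsilon_i,b\rangle)_i$ maps $G$ to the module of syzygies of $c_1,c_2,c_3$. This map is an isomorphism wherever some $c_i$ is a unit. The forms $c_3=\pm X_2^{N-2}$ and $c_2=\pm H_{N-2}$ are coprime, and both modules are reflexive, so the map is an isomorphism. Finally,
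\[
b_{1j}b_{2l}-b_{1l}b_{2j}=c_3\langle b_j,b_l\rangle.\qedhere
\]
\end{proof}

\begin{Proposition}\label{unbounded}
Let $N\ge3$.
\begin{enumerate}
\item Let $p=2$ and $n\ge4$, or let $p$ be odd and $n\ge5$. There are admissible $f_1,\dots,f_n$ in a power series ring over $\ZZ_p$ such that every small CM module over $R$ has rank at least $p^{N-n}$.
\item There is a biquadratic extension of a ramified complete regular local ring of mixed characteristic two such that every small CM module over $R$ has rank at least $2^{N-2}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Lift the $c_i$ and $b_{ij}$ of Lemma \ref{bundle} to forms over $\ZZ$. With new variables $Y_1,\dots,Y_N$, put
\[
\alpha_i=\sum_jY_jb_{ij}^p,\qquad\text{so that}\qquad\sum_ic_i^p\alpha_i\equiv0\pmod p.
\]
Let $Q$ be the localization at $\fq=(X_0,X_1,X_2)$ of a power series ring over $\FF_p$ whose variables include the $X$'s and $Y$'s. As $Q$ is flat over $\Lambda$, any relation $\sum c_iw_i=0$ in $E=\End_Q(Q^m)$ forces $w_i=\sum_jb_{ij}\Sigma_j$ for some $\Sigma_j\in E$. So Lemma \ref{obstruct} gives the following.
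\begin{quote}
$(*)$ If $w_1,w_2,w_3\in E$ commute, $\sum c_iw_i=0$, and $w_i^p\equiv\alpha_i$ modulo $\fq^{p(N-2)+1}E$ for $i=1,2$, then $p^N$ divides $m$.
\end{quote}

(1) Let $S=\ZZ_p[[X_0,X_1,X_2,Y_1,\dots,Y_N,U_1,\dots,U_n]]$, and take
\[
f_i=h_i^p+p\alpha_i+p^2U_i\quad(i\le3),\qquad f_4=p.
\]
If $p=2$, let $h_i=c_jc_k$. If $p$ is odd, let $h_i=X_0$ and $f_5=1+p$. For the remaining indices take $f_j=X_0^p+p^2U_j$.

Put $\pi=\omega_4$. If $p=2$, put $\varpi=\pi$. If $p$ is odd, put $\varpi=(\omega_5-1)/\pi-1$. By \eqref{xp}, this element satisfies an Eisenstein equation of degree $p$ over $\ZZ_p[\pi]$, so $\pi$ is a unit times $\varpi^p$. In both cases $S'=S[\pi,\varpi]$ is a regular local ring with $S'/\varpi S'=\bar S$. The family is admissible by Remark \ref{koszul}(2).

For $i\le3$ put $w_i=x_i/\pi$, and let $\ell=\sum c_iw_i$. By \eqref{xp},
\[
w_i^p\equiv\alpha_i-\pi h_i^{p-1}w_i,\qquad\ell^p\equiv-\pi\sum_ic_i^ph_i^{p-1}w_i\pmod{\pi^2R}.
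\]
If $p$ is odd, then $\ell^p\in\varpi^pR$. If $p=2$, then $\ell^2+\pi c_1c_2c_3\ell\in\pi^2R$. In both cases $\ell\in\varpi R$, since $R$ is normal.

A small CM module $M$ is $S'$-free. So $M/\varpi M$ is $\bar S$-free, of rank $m\le p^n\rank_RM$. On this module $\sum c_iw_i=0$ and $w_i^p=\alpha_i$. Now apply $(*)$.

(2) Let $p=2$ and
\[
S=\ZZ_2[[X_0,X_1,X_2,Y_1,\dots,Y_N,T]]/(2-Tc_3^2).
\]
This is a ramified regular local ring, and $S/TS$ is the power series ring over $\FF_2$ in the $X$'s and $Y$'s. Let $K$ be a biquadratic extension of $L$ containing solutions $w_1,w_2$ of
\[
w_1^2+c_2c_3w_1=\alpha_1,\qquad w_2^2+c_1c_3w_2=\alpha_2.
\]
For $\ell=c_1w_1+c_2w_2$ we have
\[
\ell^2+c_1c_2c_3\ell\in c_3^2\alpha_3+2R\subseteq c_3^2R.
\]
So $w_3=-\ell/c_3$ lies in $R$. If $M$ is a small CM module, apply $(*)$ to $M/TM$, which is free of rank $4\rank_RM$ over $S/TS$. The required congruences hold because $\sum c_iw_i=0$ gives $w_i\in\fq^{N-2}E$, and hence $c_jc_kw_i\in\fq^{3(N-2)}E$.
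\end{proof}

\begin{rem}
The proof of (1) uses only the localization of $M$ at $(p,X_0,X_1,X_2)$. So the least rank is already unbounded among regular local rings of dimension four, when imperfect residue fields are allowed.
\end{rem}

We can now complete the proofs of the main results.

\begin{proof}[Proof of Theorem A]
Part (1) is Proposition \ref{structure}, part (2) is Proposition \ref{ranktwo}, and part (3) is contained in Proposition \ref{birat}. The examples for (4) are the first two in Proposition \ref{even}. Part (5) is Proposition \ref{unbounded}(2).
\end{proof}

\begin{proof}[Proof of Theorem B]
For one $p$-th root of a square free element, $R$ is CM by \cite[Lemma 3.2]{Ka}, so $r_p(1)=1$. Proposition \ref{birat}(1) gives $r_p(2)=1$, and Proposition \ref{nobirat} gives $r_p(n)>1$ for $n\ge3$. Propositions \ref{three} and \ref{even}(3) give $r_2(3)=2$. The infinite values follow from Proposition \ref{unbounded}(1), since $N$ is arbitrary.
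\end{proof}

\end{document}
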